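\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\title{Balanced supersaturation by partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Corsten and Tran, extending work of Morris and Saxton, showed that a graph with $kn^{1+1/b}$ edges, for $k$ large, contains $\Omega(k^{ab}n^2)$ copies of the theta graph $\theta_{a,b}$ that are evenly spread over its edges. They proved a similar theorem for complete $r$-partite $r$-graphs. We give short, self-contained proofs of both theorems. Earlier proofs add copies one at a time while avoiding overused sets of edges. We instead read off the codegree bounds from a partition: of the vertex set in the first case, and of common neighbourhoods in the second.
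\end{abstract}

\section{Introduction}

\subsection{Supersaturation theorems}

The \emph{theta graph} $\theta_{a,b}$ is formed by joining two vertices with $a$ internally disjoint paths of length $b$. Faudree and Simonovits \cite{FS} proved that an $n$-vertex $\theta_{a,b}$-free graph has $O(n^{1+1/b})$ edges. Erd\H os \cite{Erdos} proved that an $n$-vertex $r$-graph with no copy of the complete $r$-partite $r$-graph $K^{(r)}_{a_1,\ldots,a_r}$ has $O(n^{r-1/(a_1\cdots a_{r-1})})$ edges. A \emph{supersaturation} theorem counts the copies that must appear above such a threshold. For bipartite graphs, Erd\H os and Simonovits \cite{ES} conjectured that their number is, up to a constant factor, at least what one expects in a random graph of the same density.

To count $H$-free graphs with the container method \cite{BMS,ST}, one needs copies of $H$ that are also evenly spread. Morris and Saxton \cite{MS} found such families for even cycles and complete bipartite graphs, and deduced that there are $2^{O(n^{1+1/b})}$ graphs on $n$ vertices with no $C_{2b}$.

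\subsection{Balanced supersaturation theorems}

For a family $\cH$ of subgraphs of $G$ and a set $\sigma\subset E(G)$, let $d_\cH(\sigma)$ be the number of members of $\cH$ containing $\sigma$, and let $v(\sigma)$ be the number of vertices covered by $\sigma$. We reprove the two main results of Corsten and Tran \cite[Theorems 1.7 and 1.8]{CT}.

\begin{thm}\label{thm:theta}
Let $a,b\ge2$ and $\alpha=1/(ab-1)$. There exist $C,\delta,k_0>0$ such that every $n$-vertex graph $G$ with $kn^{1+1/b}$ edges, where $k\ge k_0$, contains a family $\cH$ of copies of $\theta_{a,b}$ with
\begin{enumerate}[\normalfont(i)]
\item $|\cH|\ge\delta k^{ab}n^2$;
\item $d_\cH(\sigma)\le \dfrac{C|\cH|}{k^{(1+\alpha)(|\sigma|-1)}e(G)}$ whenever $\sigma\subset E(G)$ and $1\le|\sigma|\le ab$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:complete}
Let $r\ge 2$, $2\le a_1\le\dots\le a_r$ and $\alpha=1/(a_1\cdots a_r-1)$. There exist $C,\delta,k_0>0$ such that every $n$-vertex $r$-graph $G$ with $kn^{r-1/(a_1\cdots a_{r-1})}$ edges, where $k\ge k_0$, contains a family $\cH$ of copies of $K^{(r)}_{a_1,\ldots,a_r}$ with
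\begin{enumerate}[\normalfont(i)]
\item $|\cH|\ge\delta k^{a_1\cdots a_r}n^{a_1+\dots+a_{r-1}}$;
\item $d_\cH(\sigma)\le \dfrac{C|\cH|}{k^{(1+\alpha)(|\sigma|-1)}e(G)}$ whenever $\sigma\subset E(G)$ and $1\le|\sigma|\le a_1\cdots a_r$.
\end{enumerate}
\end{thm}

The proofs in \cite{MS,CT} build $\cH$ greedily. A set of edges is \emph{saturated} once its degree reaches the permitted bound, and the task is to find a new copy containing no saturated set. For theta graphs, \cite{CT} does this by a long analysis of the refined neighbourhoods of \cite{MS}.

The simplest alternative we know of is due to Jiang and Longbrake \cite{JL}, building on Ferber, McKinley and Samotij \cite{FMS}. They also work greedily, but find the next copy by sampling a random vertex set and destroying the saturated sets inside it. This derives (ii) from the Tur\'an bound, and gives (i) as well if ordinary supersaturation is supplied as an input. McKinley and Spiro \cite{McS} take the greedy method further and obtain finer bounds for theta graphs, suited to the random Tur\'an problem, which we do not recover.

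Our contribution is to dispense with saturated sets of two or more edges. For Theorem~\ref{thm:theta} we cut $V(G)$ into $s$ random blocks. In each union of $h=v(\theta_{a,b})$ blocks we take a family in which single edges have small degree, and keep the copies that meet all $h$ blocks. A set $\sigma$ then occurs in at most $s^{h-v(\sigma)}$ of these families, which gives every codegree bound at once. For Theorem~\ref{thm:complete} we cut common neighbourhoods into pieces of equal size. That construction is explicit and needs no greedy step, sampling or prior supersaturation theorem.

Some ingredients are borrowed. Passing to vertex sets on which $G$ is just above the Tur\'an threshold is the idea of \cite{FMS,JL}, and keeping the copies whose vertices lie in distinct random classes is familiar from colour-coding \cite{AYZ}. Lemma~\ref{lem:many} adapts Janzer's method \cite{Janzer} of bounding degenerate closed walks, which he applied to theta graphs, in the simplified form of Kim, Lee, Liu and Tran \cite{KLLT}. Weighting the walks to avoid regularisation is due to Janzer and Sudakov \cite{JS}; see also \cite{LY}. Lemma~\ref{lem:edges} is the single-edge case of the greedy argument of \cite{MS}. Finally, enlarging one vertex class at a time goes back to \cite{Erdos} and is also done in \cite{CT}.

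Sections~\ref{sec:theta} and~\ref{sec:complete} prove Theorems~\ref{thm:theta} and~\ref{thm:complete} respectively. The only outside results they use are the spectral theorem and H\"older's inequality.

\section{Theta graphs}\label{sec:theta}

Fix $a,b\ge 2$ and let $h=a(b-1)+2$ be the number of vertices of $\theta_{a,b}$. In this section a \emph{copy} is a copy of $\theta_{a,b}$. We prove the following statement. It also contains \cite[Theorem 2.2]{CT}, as $v(\sigma)-2\ge|\sigma|-1$ for a non-empty forest $\sigma$.

\begin{thm}\label{thm:vertex}
There is $\delta\in(0,1)$ such that every $n$-vertex graph $G$ with $kn^{1+1/b}$ edges, where $k\ge 1/\delta$, contains a family $\cH$ of at least $\delta k^{ab}n^2$ copies with
\[
d_\cH(\sigma)\le\frac{k^{ab-1}n^{1-1/b}}{(\delta k^{b/(b-1)})^{v(\sigma)-2}}\qquad\text{for every non-empty }\sigma\subset E(G).
\]
\end{thm}

\begin{proof}[Deduction of Theorem~\ref{thm:theta}]
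The numerator above is at most $|\cH|/(\delta e(G))$. So (ii) holds with $C=\delta^{1-h}$ provided that $(1+\alpha)(|\sigma|-1)\le\frac b{b-1}(v(\sigma)-2)$ for every non-empty $\sigma\subset E(\theta_{a,b})$. Equivalently, we need
\[
|\sigma|-1\le v(\sigma)-2+\frac{a-1}{a}\cdot\frac{v(\sigma)-2}{b-1}.
\]
This is clear for forests. Otherwise $\sigma$ contains exactly $j$ of the $a$ paths, for some $j\ge2$. Deleting an edge from each of $j-1$ of them leaves a forest, so $|\sigma|-1\le v(\sigma)-2+(j-1)$. Now use $j-1\le\frac{a-1}{a}j$ and $j(b-1)\le v(\sigma)-2$.
\end{proof}

\subsection{Preliminaries}

Set $K=2a^2b^2\,h!$.

\begin{lemma}\label{lem:many}
If $G$ has $N$ vertices and at least $KN^{1+1/b}$ edges, then some edge of $G$ lies in at least $N^{1-1/b}$ copies.
\end{lemma}

\begin{proof}
Let $d=e(G)/N\ge KN^{1/b}$. Repeatedly deleting vertices of degree less than $d$ leaves a non-empty subgraph of minimum degree at least $d$, and we work in this subgraph. Define a symmetric matrix $M$ by $M_{uv}=(\deg u\deg v)^{-1/2}$ if $uv$ is an edge, and $M_{uv}=0$ otherwise. The \emph{weight} of a walk is the product of the entries of $M$ along its steps. The closed walks $v_0v_1\ldots v_{2b}$, where $v_{2b}=v_0$, have total weight
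\[
Z=\tr M^{2b}=\sum_{x,y}\big((M^b)_{xy}\big)^2,
\]
and each has weight $\prod_{i<2b}1/\deg v_i\le d^{-2b}$. The vector $(\sqrt{\deg v})_v$ is fixed by $M$, so $Z\ge1$.

\begin{claim}\label{cl:walks}
For $0\le i<j<2b$, the closed walks with $v_i=v_j$ have total weight at most $Z/K$.
\end{claim}

\begin{proof}
With $t=j-i$, the weight in question is $\sum_v(M^t)_{vv}(M^{2b-t})_{vv}$. There are no loops, so we may assume $2\le t\le 2b-2$. Take an orthonormal eigenbasis $(\phi_m)$ of $M$, with eigenvalues $\lambda_m$, and put $f_v(t)=\sum_m\phi_m(v)^2|\lambda_m|^t$. Then $0\le (M^t)_{vv}\le f_v(t)$, with $(M^t)_{vv}=f_v(t)$ for even $t$. By H\"older's inequality $f_v$ is log-convex, so
\[
(M^t)_{vv}(M^{2b-t})_{vv}\le f_v(2)f_v(2b-2)=(M^2)_{vv}(M^{2b-2})_{vv}.
\]
Here $(M^2)_{vv}=\sum_{u\sim v}1/(\deg u\deg v)\le1/d$. Summing over $v$ and applying H\"older's inequality to the eigenvalues, we bound the weight by
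\[
d^{-1}\tr M^{2b-2}\le d^{-1}N^{1/b}Z^{1-1/b}\le Z/K.\qedhere
\]
\end{proof}

Choose an ordered pair $(x,y)$ with probability $((M^b)_{xy})^2/Z$. Given $(x,y)$, choose $a$ walks $P_1,\ldots,P_a$ of length $b$ from $x$ to $y$ independently, each with probability proportional to its weight. For any two of them, going out along the first and back along the second produces each closed walk of weight $w$ with probability $w/Z$. By Claim~\ref{cl:walks}, the probability that some two fail to form a $2b$-cycle is at most $\binom a2\binom{2b}2/K\le1/2$. If every two form a $2b$-cycle, then $P_1\cup\dots\cup P_a$ is a copy.

Each outcome has probability at most $d^{-2b}$, since this is already true of $(P_1,P_2)$. Each copy arises from at most $h!$ outcomes. The number of copies is therefore at least
\[
\frac{d^{2b}}{2\,h!}\ge\frac{e(G)}{N}\cdot\frac{(KN^{1/b})^{2b-1}}{2\,h!}\ge e(G)N^{1-1/b},
\]
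and the lemma follows by averaging over the edges.
\end{proof}

\begin{lemma}\label{lem:edges}
Let $D=\lceil N^{1-1/b}\rceil$. Every $N$-vertex graph $G$ contains a family $\cF$ of copies such that each edge lies in at most $D$ members and $ab|\cF|\ge D\big(e(G)-KN^{1+1/b}\big)$.
\end{lemma}

\begin{proof}
Take $\cF$ maximal subject to the first condition, and let $G'$ be the spanning subgraph formed by the edges lying in fewer than $D$ members. By maximality every copy in $G'$ belongs to $\cF$, so $e(G')<KN^{1+1/b}$ by Lemma~\ref{lem:many}. Each edge outside $G'$ lies in $D$ members, and each member has $ab$ edges.
\end{proof}

\subsection{Finding $\theta_{a,b}$ in unions of blocks}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $\e=(8h^2K)^{-2}$, let $\delta>0$ be sufficiently small in terms of $a$ and $b$, and put
\[
s=\lfloor\e k^{b/(b-1)}\rfloor,\qquad \ell=\lceil n/s\rceil,\qquad N=h\ell,\qquad D=\lceil N^{1-1/b}\rceil.
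\]
Since $k\ge1/\delta$ we have $s\ge h$, and since $e(G)\le n^2$ we have $s\le n$. Hence $n/s\le N\le2hn/s$. Add isolated vertices so that $G$ has $s\ell$ vertices. For every set $W$ of $N$ vertices, fix a family $\cF_W$ given by Lemma~\ref{lem:edges} for $G[W]$.

Now partition $V(G)$ uniformly at random into blocks $V_1,\ldots,V_s$ of size $\ell$. For $I\in\binom{[s]}h$ let $W_I=\bigcup_{i\in I}V_i$, and let $\cH_I$ consist of the members of $\cF_{W_I}$ that have one vertex in each block $V_i$ with $i\in I$. The families $\cH_I$ are disjoint. Let $\cH$ be their union, and write $\Delta=Ds^{h-2}$.

\begin{claim}\label{cl:degree}
For every partition and every non-empty $\sigma\subset E(G)$ we have $d_\cH(\sigma)\le\Delta/s^{v(\sigma)-2}$.
\end{claim}

\begin{proof}
If a member of $\cH_I$ contains $\sigma$, then the vertices of $\sigma$ lie in $v(\sigma)$ distinct blocks, all indexed by $I$. This leaves at most $s^{h-v(\sigma)}$ choices for $I$, and each contributes at most $D$ members.
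\end{proof}

\begin{claim}\label{cl:size}
$\E|\cH|\ge \Delta\, e(G)/(2ab\,h^{2h})$.
\end{claim}

\begin{proof}
Fix $I$. The set $W_I$ is a uniformly random set of $N$ vertices, so it contains a given edge with probability $\frac{N(N-1)}{s\ell(s\ell-1)}\ge s^{-2}$. On the other hand, $s^{1-1/b}\le\sqrt{\e}\,k$, so
\[
KN^{1+1/b}\le 4h^2K\Big(\frac ns\Big)^{1+1/b}=4h^2K\,\frac{s^{1-1/b}}{k}\cdot\frac{e(G)}{s^2}\le\frac{e(G)}{2s^2}.
\]
Lemma~\ref{lem:edges} now gives $\E|\cF_{W_I}|\ge De(G)/(2ab\,s^2)$.

Conditionally on $W_I$, the family $\cF_{W_I}$ is fixed and the partition of $W_I$ into $h$ blocks is uniform. So each member of $\cF_{W_I}$ lies in $\cH_I$ with probability $\ell^h/\binom{h\ell}h\ge h^{-h}$. Summing over the $\binom sh\ge(s/h)^h$ sets $I$ proves the claim.
\end{proof}

It remains to evaluate $\Delta$. Let $\beta=h-3+1/b=(ab-1)(b-1)/b\ge1$. We have $(n/s)^{1-1/b}\le D\le4h(n/s)^{1-1/b}$, so $\Delta$ lies between $s^\beta n^{1-1/b}$ and $4hs^\beta n^{1-1/b}$. As $\frac\e2k^{b/(b-1)}\le s\le\e k^{b/(b-1)}$ and $4h\e\le1$, this gives
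\[
(\e/2)^\beta\, k^{ab-1}n^{1-1/b}\le\Delta\le k^{ab-1}n^{1-1/b}.
\]
For small enough $\delta$, Claim~\ref{cl:size} yields a partition with $|\cH|\ge\delta k^{ab}n^2$, and Claim~\ref{cl:degree} gives the required degree bound.
\end{proof}

\section{Complete degenerate hypergraphs}\label{sec:complete}

Fix $r\ge2$ and $2\le a_1\le\dots\le a_r$, and put $q=a_1\cdots a_{r-1}$. Let $G$ be an $n$-vertex $r$-graph with $kn^{r-1/q}$ edges. Set
\[
p=e(G)/n^r=kn^{-1/q}\qquad\text{and}\qquad x_i=p^{a_1\cdots a_{i-1}}n\quad(1\le i\le r),
\]
where empty products equal $1$. Since $p\le1$, every $x_i$ is at least $x_r=k^q$.

For $0\le i\le r$, an \emph{$i$-box} is a tuple $(A_1,\ldots,A_r)$ of disjoint vertex sets, all of whose transversals are edges of $G$, with $|A_j|=a_j$ for $j\le i$ and $|A_j|=1$ for $j>i$. Thus $0$-boxes are ordered edges, and $r$-boxes are copies of $K^{(r)}_{a_1,\ldots,a_r}$ with their classes labelled. A box \emph{contains} $(S_1,\ldots,S_r)$ if $S_j\subset A_j$ for all $j$.

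Up to constant factors, the case $i=r$ of the next result is \cite[Theorem 3.1]{CT}.

\begin{thm}\label{thm:boxes}
Let $c_0=1$ and $c_i=(c_{i-1}/(4a_i))^{a_i}$. If $k$ is sufficiently large in terms of $a_1,\ldots,a_r$, then for each $0\le i\le r$ there is a family $\cH_i$ of $i$-boxes such that
\begin{enumerate}[\normalfont(a)]
\item $|\cH_i|\ge c_i\,p^{a_1\cdots a_i}n^{a_1+\dots+a_i+r-i}$;
\item every tuple $(S_1,\ldots,S_r)$ of non-empty sets is contained in at most $\prod_{j\le i}x_j^{a_j-|S_j|}$ members of $\cH_i$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\cH_0$ consist of all $0$-boxes. Given $\cH_{i-1}$, group together the members that agree in every coordinate except the $i$th. There are at most $L=n^{a_1+\dots+a_{i-1}+r-i}$ groups, and (a) for $\cH_{i-1}$ says that $|\cH_{i-1}|\ge c_{i-1}x_iL$. Put $s=\lfloor c_{i-1}x_i/2\rfloor$. As $x_i\ge k^q$ is large, we have $s\ge a_i$ and $s\ge c_{i-1}x_i/4$.

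Cut each group into pieces of size exactly $s$, discarding fewer than $s$ of its members. Since $|\cH_{i-1}|\ge2sL$, we obtain at least $L$ pieces. Any $a_i$ members of one piece can be merged into an $i$-box by taking the union of their $i$th coordinates. Let $\cH_i$ consist of all boxes obtained in this way. A merged box determines the members it came from, so
\[
|\cH_i|\ge L\binom s{a_i}\ge L\Big(\frac{c_{i-1}x_i}{4a_i}\Big)^{a_i},
\]
which is (a).

For (b), fix $u\in S_i$. A member of $\cH_i$ containing $(S_1,\ldots,S_r)$ was merged from boxes of which one contains $(S_1,\ldots,S_{i-1},\{u\},S_{i+1},\ldots,S_r)$. By induction there are at most $\prod_{j<i}x_j^{a_j-|S_j|}$ choices for that box. It determines the piece and all coordinates except the $i$th. Within the piece there are at most $s^{a_i-|S_i|}\le x_i^{a_i-|S_i|}$ ways to extend $S_i$ to the $i$th coordinate.
\end{proof}

\begin{proof}[Deduction of Theorem~\ref{thm:complete}]
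Let $\cH$ be the family of copies of $K^{(r)}_{a_1,\ldots,a_r}$ given by $\cH_r$. Each copy comes from at most $r!$ boxes, so $|\cH|\ge(c_r/r!)T$, where
\[
T=p^{a_1\cdots a_r}n^{a_1+\dots+a_r}=k^{a_1\cdots a_r}n^{a_1+\dots+a_{r-1}}.
\]
This proves (i). By telescoping the exponent of $p$, we also have $\prod_ix_i^{a_i-1}=T/e(G)$.

Let $\sigma$ be a non-empty set of edges with $d_\cH(\sigma)>0$. A box whose copy contains $\sigma$ splits the vertices of $\sigma$ into non-empty sets $S_1,\ldots,S_r$, and there are at most $r^{a_1+\dots+a_r}$ possible splittings. By (b) and $x_i\ge k^q$,
\[
d_\cH(\sigma)\le r^{a_1+\dots+a_r}\cdot\frac{T}{e(G)}\cdot k^{-q(v(\sigma)-r)}.
\]
So (ii) follows once we check that $(1+\alpha)(|\sigma|-1)\le q(v(\sigma)-r)$. This is trivial for $|\sigma|=1$. For $|\sigma|\ge2$ it suffices to show $|\sigma|\le q(v(\sigma)-r)$, because $\alpha(|\sigma|-1)\le1$.

Fix one such splitting and write $b_i=|S_i|\le a_i$. Then $|\sigma|\le b_1\cdots b_r$ and $v(\sigma)-r=\sum_i(b_i-1)$. If $b_i\ge2$ for some $i<r$, then $|\sigma|\le qb_r\le q(v(\sigma)-r)$. Otherwise $2\le|\sigma|\le b_r$, and so $|\sigma|\le2(b_r-1)\le q(v(\sigma)-r)$.
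\end{proof}

\end{document}
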